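# Hörmander's theorem for Volterra equations driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Besalú, Márquez-Carreras and Nualart proved that the solution of a Volterra equation driven by fractional Brownian motion has a smooth density if $H>1/2$ and the diffusion coefficient is bounded and uniformly elliptic. We replace ellipticity by a Lie bracket condition on a jet space, which accounts for the drift and the memory. The result holds for all $H>1/4$, and for all $H\in(0,1)$ when the noise is scalar. For $H>1/2$ the coefficients may be unbounded, and if they are analytic the bracket condition is also necessary for the existence of a density. We also show that ellipticity at the starting point does not imply the existence of a density.

## 1. Introduction

Let $B$ be an $m$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H$, and let $x_0\in\mathbb R^d$. We study

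$$X_t=x_0+\int_0^t b(t,s,X_s)\,ds+\sum_{j=1}^m\int_0^t\sigma_j(t,s,X_s)\,dB^j_s,\qquad t\in[0,T].\tag{1}$$

Put $V_0=b$ and $V_j=\sigma_j$. Every driving path $g$ is given the extra component $g^0_r=r$. We write $\partial_1,\partial_2$ for the two time derivatives and $\nabla$ for the space derivative.

### 1.1 Previous results

To my knowledge, the best result on smoothness of the law of (1) is that of Besalú, Márquez-Carreras and Nualart [BMN, Theorem 4.5]. It gives a $C^\infty$ density when $H>1/2$, the coefficients are $C_b^\infty$ in $x$, $\sigma$ is bounded, and $\sigma\sigma^\top(t,s,x)\ge\rho^2I$ for all $(t,s,x)$. Well-posedness for $H>1/2$ is in [BR, DT]. Taylor expansions for Volterra equations are developed in [FZ, CHPP].

Hörmander theorems are known for related equations.

* For differential equations without memory driven by fBm, see [BH] for $H>1/2$ and [CF, CHLT] for $H>1/4$.
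* For Brownian noise, see [CE] for discrete delays and [ORS] for path-dependent coefficients. The condition in [ORS] uses only brackets of the diffusion coefficients.
* For projections of evolution equations, see [GH] (Brownian noise) and [NO] (existence of densities, $H>1/2$).

The proofs without memory use the inverse Jacobian, which need not exist in the presence of memory; see the discussion in [ORS].

### 1.2 Hypotheses

Let $\|\cdot\|_{\rm Lip}$ be the supremum norm plus the Lipschitz constant on $[0,T]$. Let $J\supset[0,T]$ be a bounded open interval.

**(Y)** We have $\frac12<\alpha<H$ and $1-\alpha<\beta\le\alpha$. The coefficients are measurable and smooth in $x$. For each multi-index $\nu$ there are constants $C_\nu,q_\nu$ and a function $\kappa_\nu\in L^{1/(1-\alpha)}(0,T)$ with

$$\|\partial_x^\nu b(\cdot,s,x)\|_{\rm Lip}\le\kappa_\nu(s)(1+|x|)^{q_\nu},$$

$$\|\partial_x^\nu\sigma(\cdot,s,x)\|_{\rm Lip}+\frac{\|\partial_x^\nu\sigma(\cdot,s,x)-\partial_x^\nu\sigma(\cdot,s',x)\|_{\rm Lip}}{|s-s'|^\beta}\le C_\nu(1+|x|)^{q_\nu}.$$

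Moreover $q_0=1$, and $\|\nabla\sigma(\cdot,s,x)\|_{\rm Lip}$ is bounded.

**(Y∞)** Hypothesis (Y) holds, the $V_j$ are smooth on $J^2\times\mathbb R^d$, and each of their partial derivatives is bounded by a polynomial in $|x|$.

**(R)** We have $H\le\frac12$, and $H>\frac14$ unless $m=1$. The $V_j$ are smooth on $J^2\times\mathbb R^d$ and bounded with all their derivatives.

The hypotheses of [BMN, Theorem 4.5] imply (Y), with their $\alpha$ equal to our $1-\alpha$. Under (Y), equation (1) is a Young equation. Under (R), $X$ is the rough path (Wong–Zakai) solution, constructed in Proposition 2.

### 1.3 The bracket condition

Let $X$ solve (1) with a Lipschitz driver $g$ in place of $B$. Define

$$Y_r(\tau)=x_0+\sum_{j=0}^m\int_0^rV_j(\tau,r',X_{r'})\,dg^j_{r'},\qquad X^{(k)}_r=\partial_\tau^kY_r(\tau)\big|_{\tau=r}.\tag{2}$$

Thus $X^{(0)}=X$. The *jet process* $U_r=(r,X^{(0)}_r,X^{(1)}_r,\dots)$ solves $dU=\sum_jA_j(U)\,dg^j$, where, in coordinates $u=(s,y_0,y_1,\dots)\in J\times(\mathbb R^d)^{\mathbb N}$,

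$$A_0=\partial_s+\sum_{k\ge0}\big(y_{k+1}+\partial_1^kb(s,s,y_0)\big)\cdot\partial_{y_k},\qquad A_j=\sum_{k\ge0}\partial_1^k\sigma_j(s,s,y_0)\cdot\partial_{y_k}.$$

Proposition 2 extends $U$ to the driver $B$. Let $\mathcal A$ be the algebra of smooth functions of finitely many coordinates of $u$ that have polynomial growth together with all their derivatives. The $A_j$ are derivations of $\mathcal A$.

For a word $w=i_1\cdots i_k$ in $\{0,\dots,m\}$, put $|w|=k$ and

$$A_w=A_{i_1}\cdots A_{i_k},\qquad A_{[w]}=[A_{i_1},[\dots,[A_{i_{k-1}},A_{i_k}]\dots]].$$

Call $w$ *admissible* if its last letter is not $0$. For admissible $w$, let $\sigma_w=A_{[w]}y_0$, a function with values in $\mathbb R^d$. For example, if $i,j\ge1$, then

$$\sigma_{ij}=[\sigma_i,\sigma_j],\qquad \sigma_{0j}=[b,\sigma_j]+\partial_2\sigma_j+(\nabla\sigma_j)\,y_1,$$

with all coefficients evaluated at $(s,s,y_0)$. Set

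$$\lambda_\ell(u)=\min_{|\theta|=1}\ \max_{w\text{ admissible},\,|w|\le\ell}|\theta\cdot\sigma_w(u)|,\qquad \Omega_t=\{\text{the }\sigma_w(U_t)\text{ span }\mathbb R^d\}.$$

### 1.4 New results

Fix $t\in(0,T]$.

**Theorem A (Hörmander theorem).** *Assume (Y∞) or (R).*

1. *Let $\chi\in\mathcal A$, and suppose that $\mathbf 1_{\{\chi(U_t)\ne0\}}/\lambda_\ell(U_t)$ has all moments for some $\ell$ (with $0/0=0$). Then the measure $\mathbb E[\chi(U_t);X_t\in\cdot\,]$ has a density in the Schwartz class. In particular, $X_t$ has a Schwartz density if, for some $c,C>0$,*
$$\lambda_\ell(t,y_0,y_1,\dots)\ge c\,(1+|y_0|+\dots+|y_\ell|)^{-C}.$$
2. *The measure $\mathbb P(\Omega_t,\ X_t\in\cdot\,)$ is absolutely continuous.*
3. *If the vector fields $\sigma_j(t,t,\cdot)$ and their iterated brackets span $\mathbb R^d$ at a point $y$, then the law of $X_t$ has a smooth density near $y$.*

**Theorem B (necessity).** *Assume (Y∞), with real analytic $V_j$.*

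1. *If the vectors $\sigma_w(U_t(g))$ span $\mathbb R^d$ for some polynomial driver $g$, then $\mathbb P(\Omega_t)=1$ and $X_t$ has a density.*
2. *Otherwise, the law of $X_t$ is carried by countably many submanifolds of dimension less than $d$.*

*If the $\sigma_w$ span at $U_0=(0,x_0,0,0,\dots)$, the first case holds for all but finitely many $t\in(0,T]$.*

In the elliptic case, no extra time regularity is needed. The function $\lambda_1(t,y)=\min_{|\theta|=1}\max_j|\theta\cdot\sigma_j(t,t,y)|$ makes sense under (Y).

**Theorem C (low time regularity).** *Assume (Y). If $\sigma(t,t,y)$ has rank $d$, the law of $X_t$ has a smooth density near $y$. If $\lambda_1(t,y)\ge c(1+|y|)^{-C}$ for all $y$, then $X_t$ has a Schwartz density.*

Theorem C contains [BMN, Theorem 4.5]. It removes boundedness, and it uses ellipticity only at the single pair of times $(t,t)$. Theorem A removes ellipticity and the restriction $H>1/2$. For instance, it applies to nonlinear equations in any dimension driven by one scalar noise (Example 1).

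Our condition is imposed at the terminal time. Unlike in [BH, CHLT], it cannot in general be moved to the starting point. Example 3 has $\sigma(t,s,x_0)\equiv1$ and a law with an atom, which also disproves Theorem 4.3 of the arXiv version of [BMN]. Kernels that are singular on the diagonal are outside the scope of both [BMN] and this paper.

### 1.5 Method and notation

We approximate $X_t$ using a short final interval whose length is a power of the Fourier frequency. This idea comes from [FP]; see also [BC]. The truncated signature serves as a local model, as in [KS, GOT].

In place of Norris' lemma and Jacobian estimates, we use Lemma 5. It shows that a certain determinant is a *monic* polynomial along one fixed smooth direction, whatever the noise is. We then integrate by parts in finitely many Gaussian variables.

For random variables, $\xi_\varepsilon=O(\varepsilon^a)$ means that for each $p<\infty$, $\varepsilon^{-a}\|\xi_\varepsilon\|_{L^p}$ is bounded for small $\varepsilon$. Hölder seminorms are written $[\,\cdot\,]_\alpha$.

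## 2. The solution and its jets

### 2.1 Young estimates

Assume (Y). For a path $\phi$ on $I=[s,s+\delta]$, $\delta\le1$, with values in a normed space, put

$$\|\phi\|_I=\sup_I|\phi|+\delta^\beta[\phi]_{\beta;I}.$$

This norm is submultiplicative. Suppose that $\phi$ and $\psi$ take values in Lip, and that $\|\psi_r\|_{\rm Lip}\le\kappa(r)$. Apply the Young and Hölder inequalities to values and to difference quotients in $\tau$. For $r,r'\in I$ this gives

$$\Big\|\int_r^{r'}\phi\,dg+\int_r^{r'}\psi\,dg^0\Big\|_{\rm Lip}\le C\big([g]_{\alpha;I}\|\phi\|_I+\|\kappa\|_{L^{1/(1-\alpha)}}\big)|r'-r|^\alpha.\tag{3}$$

Hence $\Xi_\tau=\int_s^\tau\phi_r(\tau)\,dg_r+\int_s^\tau\psi_r(\tau)\,dr$ is $\alpha$-Hölder on $I$, and

$$\|\Xi\|_I\le C\delta^\alpha\big([g]_{\alpha;I}\|\phi\|_I+\|\kappa\|_{L^{1/(1-\alpha)}}\big).\tag{4}$$

**Lemma 1.** *Under (Y), equation (1) with a driver $g\in C^\alpha$ has a unique solution in $C^\alpha$, and*
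$$\|X\|_{C^\alpha}\le\exp\big(C(1+[g]_\alpha^{1/\alpha})\big).$$

*Proof.* After time $s$ the equation reads $X_\tau=Y_s(\tau)+\sum_j\int_s^\tau V_j(\tau,r,X_r)\,dg^j_r$. By (4), the right side is a contraction on a ball for $\|\cdot\|_I$ when $\delta$ is small in terms of $\|Y_s\|_{\rm Lip}$ and $[g]_\alpha$. So it suffices to bound $Y$ a priori.

Put $M=1+\sup_I\|Y\|_{\rm Lip}+\delta^\alpha[Y]_{\alpha;I}$, which is finite by (3). Since $X_r=Y_r(r)$, we have $\sup_I|X|+\delta^\alpha[X]_{\alpha;I}\le2M$. By (Y),

$$\|r\mapsto\sigma(\cdot,r,X_r)\|_I\le CM,\qquad \|b(\cdot,r,X_r)\|_{\rm Lip}\le\kappa_0(r)M.$$

Thus (3) gives $M\le1+\|Y_s\|_{\rm Lip}+C\delta^\alpha(1+[g]_\alpha)M$. For $\delta=c(1+[g]_\alpha)^{-1/\alpha}$ with $c$ small, we obtain $M\le2(1+\|Y_s\|_{\rm Lip})$. Iterate over at most $1+T/\delta$ intervals. ∎

Since $1/\alpha<2$, Fernique's theorem shows that this bound has all moments when $g=B$.

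### 2.2 Facts from rough path theory

Under (R), fix $\alpha<H$ close to $H$, with $1/\alpha\notin\mathbb N$. Write $\|g\|_\alpha$ for the homogeneous $\alpha$-Hölder rough path norm, and $\omega_{s,t}(g)$ for the homogeneous $1/\alpha$-variation norm on $[s,t]$. For $w=i_1\cdots i_k$, put

$$S^w_{s,t}(g)=\int_{s<r_1<\dots<r_k<t}dg^{i_1}_{r_1}\cdots dg^{i_k}_{r_k},\qquad S^\emptyset_{s,t}=1.$$

We use four standard facts.

**(F1)** ([CQ], [FV, Ch. 15].) As the mesh tends to zero, the piecewise linear interpolations of $B$ converge in probability in the $\alpha$-Hölder rough path metric. The limit does not depend on the partitions, and $\|B\|_\alpha$ has a Gaussian tail. For $m=1$ or $H>1/2$ this is just convergence in $C^\alpha$, together with Fernique's theorem.

**(F2)** ([FV, Ch. 9].) Iterated integrals of all orders, adjoining a Lipschitz path $a$, and translation $(g,a)\mapsto g+a$ extend continuously to geometric rough paths. Iterated integrals of order $k$ are bounded by $C_k\omega_{s,t}^k$, and
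$$\omega_{s,t}(g,a)\le C\Big(\omega_{s,t}(g)+\int_s^t|da|\Big).$$

**(F3)** (Euler estimate, [FV, Ch. 10].) Let $d\eta=\sum_iF_i(\eta)\,dx^i$ in finite dimensions, with $x$ Lipschitz, $N>1/\alpha$ and $\|F_i\|_{C_b^N}\le M$. Then
$$\Big|\eta_t-\sum_{|w|\le N}(F_w\,{\rm id})(\eta_s)S^w_{s,t}(x)\Big|\le C\,(M\omega_{s,t}(x))^{N+1}.$$

**(F4)** (Universal limit theorem, [LCL, Ch. 5].) Consider a differential equation on a Banach space with $C_b^k$ vector fields, $k>1/\alpha$. If Lipschitz drivers converge in the rough path metric, then the solutions converge uniformly.

### 2.3 Expansion of the jet process

**Proposition 2.** *Assume (Y∞) or (R). If Lipschitz paths $g^n$ converge to a geometric $\alpha$-Hölder rough path $g$, then each coordinate of $U(g^n)$ converges uniformly. The limit $U(g)$ depends only on $g$, and under (Y∞) it is given by the Young solution and (2).*

*Let $U=U(B)$. For each $f\in\mathcal A$ and $N\ge0$ there is a random variable $M$ with all moments such that, for $0\le s\le t\le T$,*

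$$|f(U_s)|\le M,\qquad\Big|f(U_t)-\sum_{|w|\le N}A_wf(U_s)\,S^w_{s,t}(B)\Big|\le M(t-s)^{(N+1)\alpha}.\tag{5}$$

*Proof.* **A priori bounds.** Let $g$ be Lipschitz, and put $\Lambda=1+\|g\|_\alpha^{1/\alpha}$. We claim that

$$\sup_{r\le T,\ \tau\in J}|\partial_\tau^kY_r(\tau)|\le\begin{cases}e^{C_k\Lambda}&\text{under (Y∞)},\\ C_k\Lambda&\text{under (R)}.\end{cases}\tag{6}$$

The first case follows from Lemma 1, Young's inequality and polynomial growth.

Under (R), we have $dX_r=\sum_jV_j(r,r,X_r)\,dg^j_r+da_r$, where $a_r=\int_0^rX^{(1)}_{r'}dr'$. For fixed $k$ and $\tau$, the triple $(r,X_r,\partial_\tau^kY_r(\tau))$ therefore solves a differential equation driven by $(g^0,g,a)$. Its vector fields are bounded with all derivatives, uniformly in $\tau$. By (F2) and (F3), its increment is at most $C_k$ on any interval $I$ with $\int_I(\Lambda+|X^{(1)}|)\le1$. Cutting $[0,r]$ into such intervals gives

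$$|\partial_\tau^kY_r(\tau)|\le C_k\Big(1+\Lambda r+\int_0^r|X^{(1)}_{r'}|\,dr'\Big).$$

Take $k=1$ and $\tau=r$. Gronwall's lemma gives $\sup|X^{(1)}|\le C\Lambda$, and (6) follows for every $k$.

**Convergence.** The pair $(r,Y_r)$ solves a differential equation in the Hilbert space $\mathbb R\times H^k(J;\mathbb R^d)$, with vector fields

$$(s,Y)\mapsto\big(\delta_{j0},V_j(\cdot,s,Y(s))\big).$$

These are $C^{k-2}$, with derivatives bounded on bounded sets. By (6), the solutions driven by the $g^n$ stay in a bounded set. We may therefore cut the fields off smoothly and apply (F4). Since $k$ is arbitrary, every jet coordinate converges uniformly. Interlacing two approximating sequences shows that the limit depends only on $g$. Under (Y∞), the uniform $C^\alpha$ bound of Lemma 1 lets us pass to the limit in the Young integrals.

**Expansion.** The first bound in (5) follows from (6) and (F1). For the second, we may assume $N>1/\alpha$, since smaller $N$ follow by discarding terms.

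Suppose that $f$ depends on $s,y_0,\dots,y_q$, and put $k=q+N$. For Lipschitz $g$, the path $(r,X^{(0)}_r,\dots,X^{(k)}_r)$ solves a finite-dimensional equation driven by $(g^0,g,\int X^{(k+1)}dr)$. Its vector fields are the truncated $A_j$, with $y_{k+1}\cdot\partial_{y_k}$ removed from $A_0$, and the components of $\partial_{y_k}$.

A product of fewer than $N$ of these fields, applied to $f$, does not depend on $y_k$. So in products of length at most $N$ applied to $f$, the truncation has no effect, and all terms containing $\partial_{y_k}$ vanish.

Append $f(U_r)$ as a coordinate, cut the fields off outside a ball containing the path, and apply (F2) and (F3). This gives (5) for $g$, with $M$ bounded by a polynomial in $\Lambda$ and in the bounds (6). Pass to the limit and use (F1). ∎

## 3. A Fourier criterion

Let $\mathcal D$ be the space of smooth $h:\mathbb R\to\mathbb R^m$ with $h(0)=0$ and $\dot h$ compactly supported. Let $\mathcal D_c$ be the subspace of those $h$ with $\dot h$ supported in $(0,c)$.

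**Lemma 3.** *Let $W$ be a two-sided fBm, and let $\mathcal E\subset\mathcal D$ be a finite-dimensional subspace. There is an inner product on $\mathcal E$, depending only on $H$, and a decomposition $W=\widetilde W+Z$ in which $Z$ is a standard Gaussian vector of $\mathcal E$ independent of $\widetilde W$.*

*Proof.* For step functions $\varphi$,
$$\mathbb E\Big(\int\varphi\cdot dW\Big)^2=c_H\int|\hat\varphi(\xi)|^2|\xi|^{1-2H}d\xi.$$
For $h\in\mathcal D$, the integral $\int|\widehat{\dot h}(\xi)|^2|\xi|^{2H-1}d\xi$ is finite. By Plancherel and Cauchy–Schwarz, $|\int\varphi\cdot dh|\le C_h\|\int\varphi\cdot dW\|_{L^2}$. So there is a unique $\zeta_h$ in the Gaussian space of $W$ with $h(r)=\mathbb E[\zeta_hW_r]$ for all $r$.

Use the inner product $\mathbb E[\zeta_h\zeta_{h'}]$, take an orthonormal basis $(f_i)$ of $\mathcal E$, and put $Z=\sum_i\zeta_{f_i}f_i$. Then $W-Z$ is uncorrelated with each $\zeta_{f_i}$, hence independent of $Z$. ∎

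We take $B$ to be two-sided. We shall apply Lemma 3, with $\mathcal E\subset\mathcal D_c$, to

$$W_r=\varepsilon^{-H}(B_{s+\varepsilon r}-B_s).\tag{7}$$

Then $\widetilde W=W$ on $(-\infty,0]$. Hence $B|_{[0,s]}$, and with it the solution up to time $s$, is a function of $\widetilde W$.

**Lemma 4.** *Let $F\in\mathbb R^d$ and $G\in\mathbb R$ be random variables with all moments, and let $a>0$. Suppose that for each $q\ge1$ there are a Euclidean space $\mathcal E$ and an integer $n$ with the following property. For all small $\varepsilon$, there are a standard Gaussian vector $Z$ of $\mathcal E$ and random polynomials $P:\mathcal E\to\mathbb R^d$, $Q:\mathcal E\to\mathbb R$ of degree at most $n$, with $(P,Q)$ independent of $Z$, such that*

$$F-P(Z)=O(\varepsilon^q),\qquad G-Q(Z)=O(\varepsilon^q),\tag{8}$$

$$\sup_{|\theta|=1}\mathbb P\big(G\ne0,\ |\nabla(\theta\cdot P)(Z)|<\varepsilon^a\big)\le C_q\,\varepsilon^q.\tag{9}$$

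*Then the measure $\mu=\mathbb E[G;F\in\cdot\,]$ has a Schwartz density.*

*Proof.* All norms on polynomials of degree at most $n$ are equivalent, so $\|P\|^p\le C\,\mathbb E[\,|P(Z)|^p\mid P\,]$. By (8), $\|P\|=O(1)$. Likewise $\|Q\|=O(1)$.

Let $\xi=R\theta$ with $|\theta|=1$ and $R$ large. Put
$$\rho=R^{-1/4},\qquad\varepsilon=\rho^{1/a},\qquad\phi=\theta\cdot P,\qquad\Psi=\psi(|\nabla\phi|/\rho).$$
Here $\psi$ is smooth with values in $[0,1]$, vanishes on $[0,\frac12]$, and equals $1$ on $[1,\infty)$. By (8), (9) and Cauchy–Schwarz,

$$\begin{aligned}\big|\hat\mu(\xi)-\mathbb E[(Q\Psi e^{iR\phi})(Z)]\big|&\le\mathbb E\big[R|G||F-P(Z)|+|G|(1-\Psi(Z))+|G-Q(Z)|\big]\\&\le C(R\varepsilon^q+\varepsilon^{q/2}).\end{aligned}$$

Let $\gamma$ be the density of $Z$, and put $\mathcal Lf={\rm div}(f\,\nabla\phi/|\nabla\phi|^2)$. Conditionally on $(P,Q)$, integrating by parts $k$ times gives

$$\int e^{iR\phi}Q\Psi\gamma\,dz=(i/R)^k\int e^{iR\phi}\mathcal L^k(Q\Psi\gamma)\,dz.$$

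Each term of $\mathcal L^k(Q\Psi\gamma)$ contains $k$ factors $\nabla\phi/|\nabla\phi|^2$ and $k$ differentiations. On the support of $\Psi$, each factor and each differentiation costs at most one power of $\rho^{-1}$. Hence

$$|\mathcal L^k(Q\Psi\gamma)(z)|\le C\rho^{-2k}\|Q\|(1+\|P\|)^k(1+|z|)^C\gamma(z).$$

Taking expectations,

$$|\hat\mu(\xi)|\le C_{q,k}\big(R^{1-q/(4a)}+R^{-q/(8a)}+R^{-k/2}\big).$$

Since $a$ is fixed while $q$ and $k$ are arbitrary, $\hat\mu$ decreases rapidly. All derivatives of $\hat\mu$ are bounded, because $F$ and $G$ have all moments. The interpolation inequality
$$|\partial^\nu\hat\mu(\xi)|^2\le C\,\|\hat\mu\|_{C_b^{2|\nu|}}\sup_{|\xi'-\xi|\le1}|\hat\mu(\xi')|$$
now shows that $\hat\mu$ is a Schwartz function. ∎

## 4. A determinant lemma for the signature

Fix $N\ge1$. Let $\mathbb T$ be the tensor algebra on $e_0,\dots,e_m$, truncated above degree $N$. Define $e_w$ and $e_{[w]}$ in the same way as $A_w$ and $A_{[w]}$.

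The signature $S_{a,c}(g)=\sum_{|w|\le N}S^w_{a,c}(g)e_w$ is invertible and satisfies Chen's identity $S_{a,c}=S_{a,r}S_{r,c}$. Let $\mathfrak i$ be the span of the $e_{[w]}$ with $w$ admissible, and let $n=\dim\mathfrak i$.

Write ${\rm Ad}(S)x=SxS^{-1}$. From $dS=S\,dg$ we get

$${\rm Ad}(S_{a,r})\,e_{[w]}=\sum_vS^v_{a,r}\,e_{[vw]}.$$

Thus ${\rm Ad}(S_{a,r})$ preserves $\mathfrak i$ and is unipotent on it.

Identify $h\in\mathcal D$ with $\sum_{j\ge1}h^je_j$. On any finite-dimensional subspace of $\mathcal D$, the map $z\mapsto S_{a,c}(g+z)$ is a polynomial of degree at most $N$. The time component is never perturbed. By variation of constants, the derivative in the direction $h$ is

$$\partial_hS_{a,c}(g)=L_{a,c}(g;h)\,S_{a,c}(g),\tag{10}$$

where

$$L_{a,c}(g;h)=\int_a^c{\rm Ad}(S_{a,r}(g))\,\dot h_r\,dr=\sum_{|v|<N}\sum_{j=1}^me_{[vj]}\int_a^cS^v_{a,r}(g)\,\dot h^j_r\,dr\ \in\mathfrak i.\tag{11}$$

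These statements hold for Lipschitz $g$, and extend to geometric rough paths by (F2).

**Lemma 5.** *There are $h_0,h_1,\dots,h_n\in\mathcal D_1$, an integer $D\ge0$, and a determinant form on $\mathfrak i$ with the following property. Put*
$$\Delta(g)=\det\big(L_{0,1}(g;h_1),\dots,L_{0,1}(g;h_n)\big).$$
*For every geometric rough path $g$, the function $\eta\mapsto\Delta(g+\eta h_0)$ is a monic polynomial of degree $D$.*

*Proof.* We first find $h_0\in\mathcal D_1$ such that the elements $S_{0,r}(h_0)$, $0\le r\le1$, span $\mathbb T$. This is akin to the universal nonsingular controls of [So].

The set $\Sigma=\{S_{0,c}(h):c>0,\ h\in\mathcal D_c\}$ is closed under products, by concatenation. Its span is therefore a subalgebra. Approximating linear paths, we see that the span contains $\exp(c(e_0+x))$ for all $c>0$ and $x\in\mathbb R^m$. Letting $c\to0$, it contains $1$ and then $e_0+x$. So $\Sigma$ spans $\mathbb T$.

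Choose $c>0$ and $h\in\mathcal D_c$ to maximize the dimension of $\mathbb V={\rm span}\{S_{0,r}(h):0\le r\le c\}$. Prolonging $h$ cannot enlarge $\mathbb V$, so $S_{0,c}(h)\Sigma\subset\mathbb V$. Since $S_{0,c}(h)$ is invertible, $\mathbb V=\mathbb T$. A linear time change multiplies each coordinate $S^w$ by a nonzero constant. Hence $h_0(r)=h(cr)$ has the required property.

The map $h\mapsto L_{0,1}(h_0;h)$ from $\mathcal D_1$ to $\mathfrak i$ is onto. Indeed, if a linear form $\varphi$ vanishes on its range, then (11) gives $\sum_v\varphi(e_{[vj]})S^v_{0,r}(h_0)=0$ for all $r$ and $j$. The functions $r\mapsto S^v_{0,r}(h_0)$ are linearly independent, so $\varphi=0$. Choose $h_1,\dots,h_n$ whose images form a basis, and normalize the determinant so that $\Delta(h_0)=1$.

Finally, grade $\mathfrak i=\bigoplus_{k\ge1}\mathfrak i_k$ by the number of nonzero letters. If $v$ has $k-1$ nonzero letters, multilinearity gives

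$$S^v_{0,r}(g+\eta h_0)=\eta^{k-1}S^v_{0,r}(h_0)+\text{lower powers of }\eta.$$

By (11), the $\mathfrak i_k$-component of $L_{0,1}(g+\eta h_0;h_i)$ is $\eta^{k-1}$ times that of $L_{0,1}(h_0;h_i)$, plus lower powers. Expanding the determinant in a graded basis proves the lemma, with $D=\sum_k(k-1)\dim\mathfrak i_k$. ∎

## 5. Proof of Theorem A

### Part 1

We verify the hypotheses of Lemma 4 for $F=X_t$, $G=\chi(U_t)$ and $a=\ell+2$.

Given $q$, choose $N\ge\ell$ with $N\alpha\ge q$. Take $h_0,\dots,h_n$ and $D$ from Lemma 5, and choose an integer $K\ge\max(1,qD)$. Let $\mathcal E\subset\mathcal D_K$ be spanned by

$$h_{k,i}=h_i(\cdot-k),\qquad0\le k<K,\quad0\le i\le n.$$

For small $\varepsilon$, put $s=t-K\varepsilon$, define $W$ by (7), and write $W=\widetilde W+Z$ as in Lemma 3.

By (F1) and (F2), the piecewise linear interpolations of $\widetilde W$ converge in probability to the rough path $W$ translated by $-Z$. This rough path is therefore a function of $\widetilde W$. Translating it by $Z$ gives back the rough path $W$.

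**Step 1: the polynomials.** Give the letter $0$ weight $1$ and every other letter weight $H$. Let $\|w\|$ be the total weight of $w$, so that $H|w|\le\|w\|\le|w|$ and $S^w_{s,t}(B)=\varepsilon^{\|w\|}S^w_{0,K}(W)$. For $f\in\mathcal A$, put

$$P_f(z)=\sum_{|w|\le N}\varepsilon^{\|w\|}A_wf(U_s)\,S^w_{0,K}(\widetilde W+z),\qquad z\in\mathcal E.$$

Take $P=P_{y_0}$ and $Q=P_\chi$. They are functions of $\widetilde W$, hence independent of $Z$. Condition (8) follows from (5).

**Step 2: one of the $K$ determinants is not small.** Put
$$\Delta_k=\det\big(L_{k,k+1}(W;h_{k,1}),\dots,L_{k,k+1}(W;h_{k,n})\big).$$
We claim that

$$\mathbb P\big(\max_k|\Delta_k|<\varepsilon\big)\le C\varepsilon^q.\tag{12}$$

If $D=0$, then $\Delta_k=1$ and there is nothing to prove. Otherwise write $Z=\sum_k\eta_kh_{k,0}+Z'$, with $Z'$ orthogonal to all the $h_{k,0}$. The vector $(\eta_k)\in\mathbb R^K$ is independent of $(\widetilde W,Z')$. It has a bounded density that does not depend on $\varepsilon$.

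Fix $(\widetilde W,Z')$. For $k'\ne k$, the path $h_{k',0}$ is constant on $[k,k+1]$. So $\Delta_k$ depends only on $\eta_k$, and by Lemma 5 it is monic of degree $D$ in $\eta_k$.

If $|\Delta_k|<\varepsilon$, then $\eta_k$ lies within $\varepsilon^{1/D}$ of one of the $D$ complex roots. This confines $\eta_k$ to a set of Lebesgue measure at most $2D\varepsilon^{1/D}$. The probability in (12) is thus at most $C\varepsilon^{K/D}\le C\varepsilon^q$.

**Step 3: producing the brackets.** By Chen's identity,

$$L_{0,K}(W;h_{k,i})={\rm Ad}(S_{0,k}(W))\,L_{k,k+1}(W;h_{k,i}),\qquad1\le i\le n.$$

These $n$ vectors are $O(1)$. By unipotence, their determinant is $\Delta_k$.

Work on the event $\max_k|\Delta_k|\ge\varepsilon$. For each admissible $w$ with $|w|\le\ell$, Cramer's rule gives $z_w\in\mathcal E$ such that

$$L_{0,K}(W;z_w)=e_{[w]},\qquad|z_w|\le M_\varepsilon/\varepsilon,\qquad\text{where }M_\varepsilon=O(1).$$

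By (10), $\partial_{z_w}S_{0,K}(W)=e_{[w]}S_{0,K}(W)$. Every word occurring in $e_{[w]}$ is a permutation of $w$, and the substitution $e_i\mapsto A_i$ sends $e_{[w]}e_v$ to $A_{[w]}A_v$. Therefore

$$\partial_{z_w}P(Z)=\varepsilon^{\|w\|}\sum_{|v|\le N-|w|}\varepsilon^{\|v\|}\,(A_{[w]}A_vy_0)(U_s)\,S^v_{0,K}(W).$$

By (5), the term of the sum with $v=\emptyset$ is $\sigma_w(U_s)=\sigma_w(U_t)+O(\varepsilon^\alpha)$. The other terms are $O(\varepsilon^H)$. Enlarging $M_\varepsilon$, we get

$$\big|\varepsilon^{-\|w\|}\partial_{z_w}P(Z)-\sigma_w(U_t)\big|\le M_\varepsilon\varepsilon^\alpha.\tag{13}$$

**Step 4: conclusion.** Suppose that

$$\max_k|\Delta_k|\ge\varepsilon,\qquad M_\varepsilon\le\varepsilon^{-\alpha/4},\qquad\lambda_\ell(U_t)\ge\varepsilon^{\alpha/2}.\tag{14}$$

Given a unit vector $\theta$, choose an admissible $w$ with $|w|\le\ell$ and $|\theta\cdot\sigma_w(U_t)|\ge\varepsilon^{\alpha/2}$. For small $\varepsilon$, (13) gives

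$$|\nabla(\theta\cdot P)(Z)|\ge\frac{|\theta\cdot\partial_{z_w}P(Z)|}{|z_w|}\ge\varepsilon^{\ell+1+\alpha/4}\big(\varepsilon^{\alpha/2}-\varepsilon^{3\alpha/4}\big)\ge\varepsilon^{\ell+2}.$$

By (12), Markov's inequality and the moment hypothesis, the probability that $G\ne0$ and (14) fails is at most $C\varepsilon^q$. This proves (9), with $a=\ell+2$ independent of $q$. Lemma 4 gives the first assertion of Part 1. The second follows by taking $\chi=1$, since the coordinates of $U_t$ have all moments.

### Parts 2 and 3

The function $\lambda_\ell$ is continuous and depends on finitely many coordinates. In those coordinates, the open set $\{\lambda_\ell>0\}$ is a countable union of sets $\{\chi>0\}$, where $\chi\ge0$ is smooth with compact support in $\{\lambda_\ell>0\}$. Part 1 applies to each such $\chi$. Since $\Omega_t=\bigcup_\ell\{\lambda_\ell(U_t)>0\}$, Part 2 follows.

For $j\ge1$, the field $A_j$ acts on functions of $(s,y_0)$ as $\sigma_j(s,s,\cdot)$. So if $w$ does not contain $0$, then $\sigma_w$ is the corresponding iterated bracket of these fields. Under the hypothesis of Part 3, some $\lambda_\ell(t,y_0,y_1,\dots)$ is therefore bounded below for $y_0$ near $y$, uniformly in the other coordinates. Apply Part 1 to a cutoff $\chi(y_0)$ equal to $1$ near $y$. ∎

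## 6. Proof of Theorem B

The argument adapts the analytic accessibility theory of [SJ] to equations with memory.

### 6.1 A recursion for the brackets

For admissible words, define functions $F_w(\tau,u)$ by

$$F_j(\tau,u)=\sigma_j(\tau,s,y_0),\qquad F_{iw}(\tau,u)=A_iF_w(\tau,u)-\nabla V_i(\tau,s,y_0)\,F_w(s,u),\tag{15}$$

where $A_i$ acts on $u$ with $\tau$ held fixed. Then

$$A_{[w]}=\sum_k(\partial_\tau^kF_w)(s,u)\cdot\partial_{y_k},\qquad\text{so that}\qquad\sigma_w(u)=F_w(s,u).\tag{16}$$

Indeed, this is clear for $w=j$. If it holds for $w$, then $[A_i,A_{[w]}]s=0$, and

$$A_iA_{[w]}y_k=(A_i\partial_\tau^kF_w)(s,u)+\delta_{i0}(\partial_\tau^{k+1}F_w)(s,u),$$

$$A_{[w]}A_iy_k=\nabla\partial_1^kV_i(s,s,y_0)\,F_w(s,u)+\delta_{i0}(\partial_\tau^{k+1}F_w)(s,u).$$

Subtracting gives (16) for $iw$.

### 6.2 Analyticity in the driver

Let $\mathcal W$ be the closure in $C^\alpha([0,t];\mathbb R^m)$ of the polynomial paths vanishing at $0$. It is separable and contains $B$ almost surely. The restrictions of elements of $\mathcal D$ are dense in it.

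The map
$$\Phi(g,X)=X-x_0-\sum_j\int_0^\cdot V_j(\cdot,r,X_r)\,dg_r^j$$
is analytic from $\mathcal W\times C^\alpha$ to $C^\alpha$. To see this, note that the $V_j$ extend holomorphically near each compact set. By Cauchy's estimates, the Taylor series of $V_j(\cdot,r,X_r+v_r)$ in $v$ converges in $C^\alpha([0,t];{\rm Lip})$ when $\|v\|_{C^\alpha}$ is small. The integral is a bounded bilinear map by (3).

The derivative $D_X\Phi$ is invertible, because linear Volterra equations can be solved uniquely, interval by interval, using (4). By the analytic implicit function theorem and uniqueness, $g\mapsto X(g)$ is analytic. Hence so is each map $g\mapsto\sigma_w(U_t(g))$.

We shall use the following fact:

$$f:\mathcal W\to\mathbb R\text{ analytic},\quad f\not\equiv0\quad\Longrightarrow\quad f(B)\ne0\text{ a.s.}\tag{17}$$

To prove it, fix a countable subset of $\mathcal D$ that is dense in $\mathcal W$. At each $g$, the Taylor series of $f$ is nonzero. So $f$ does not vanish identically on $g+\mathbb Rh$ for some $h$ in this subset. For fixed $h$, the set
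$$\{g:f(g)=0,\ f|_{g+\mathbb Rh}\not\equiv0\}$$
meets each line parallel to $h$ in a countable set. It has probability zero by Lemma 3 with $\mathcal E=\mathbb Rh$. This proves (17).

In case 1 of the theorem, some $d\times d$ minor of the vectors $\sigma_w(U_t(g))$ is a nonzero analytic function of $g$. By (17), $\mathbb P(\Omega_t)=1$, and Theorem A gives a density.

### 6.3 The degenerate case

Let $g$ be a polynomial path. Suppose that a row vector $\theta\ne0$ annihilates all the $\sigma_w(U_t(g))$. We show that $\theta\,DX_t(g)=0$.

Put $\mathcal M(\tau,r)=\sum_{i=0}^m\nabla V_i(\tau,r,X_r)\dot g^i_r$. Let the row vector $\pi$ solve the linear backward Volterra equation

$$\pi(r)=\theta\mathcal M(t,r)+\int_r^t\pi(\tau)\mathcal M(\tau,r)\,d\tau.$$

Define $\mu_r(f)=\theta f(t)+\int_r^t\pi(\tau)f(\tau)\,d\tau$, so that $\pi(r)=\mu_r(\mathcal M(\cdot,r))$. Finally, put $\varphi_w(r)=\mu_r(F_w(\cdot,U_r))$.

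For smooth $h$, the derivative $v=DX(g)h$ satisfies $v_r=\zeta_r(r)$, where $\zeta_0=0$ and
$$\partial_r\zeta_r(\tau)=\mathcal M(\tau,r)v_r+\sum_{j\ge1}\sigma_j(\tau,r,X_r)\dot h^j_r.$$
When we differentiate $\mu_r(\zeta_r)$, the terms $-\pi(r)v_r$ and $\mu_r(\mathcal M(\cdot,r))v_r$ cancel. Therefore

$$\theta v_t=\sum_{j=1}^m\int_0^t\varphi_j(r)\dot h^j_r\,dr.\tag{18}$$

Similarly, by (15),

$$\varphi_w'(r)=-\pi(r)F_w(r,U_r)+\sum_i\mu_r\big(A_iF_w(\cdot,U_r)\big)\dot g^i_r=\sum_{i=0}^m\varphi_{iw}(r)\dot g^i_r.$$

By (16), $\varphi_w(t)=\theta\sigma_w(U_t)=0$ for every admissible $w$. Hence all derivatives of $\varphi_j$ vanish at $t$.

The functions $X$ and $\pi$ are analytic on $[0,t]$. Indeed, split the integral in the equation for $X$ at a time $r_0$. The integral over $[0,r_0]$ is holomorphic in the outer time variable near $r_0$. Picard iteration on a small complex disc about $r_0$ then produces a holomorphic solution, which equals $X$ on the real axis by local uniqueness. The same argument applies to $\pi$.

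It follows that the coordinates of $U_r$, and the $\varphi_j$, are analytic in $r$. Thus $\varphi_j\equiv0$, and (18) gives $\theta\,DX_t(g)=0$.

In case 2 of the theorem, $DX_t(g)$ therefore has rank less than $d$ for every polynomial $g$. By density, the same holds on all of $\mathcal W$. Let $d'<d$ be its maximal rank. If $d'=0$, then $X_t$ is constant. Otherwise, the set where the rank equals $d'$ is open, and it has full measure by (17) applied to a nonzero minor.

Near each point of this set, $d'$ components of $X_t$ form a submersion, and the other components are functions of these. So a neighbourhood of the point is mapped into a $d'$-dimensional submanifold. Countably many such neighbourhoods cover the set, which proves case 2.

For the last assertion, take $g=0$. As shown above, $r\mapsto U_r(0)$ is analytic on $[0,T]$. A minor that is nonzero at $r=0$ therefore has only finitely many zeros in $[0,T]$. ∎

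## 7. Proof of Theorem C

For the first assertion, let $\chi$ be a smooth cutoff equal to $1$ near $y$, on whose support $\lambda_1(t,\cdot)$ is bounded below. For the second, let $\chi=1$. In both cases, $\mathbf 1_{\{\chi(X_t)\ne0\}}/\lambda_1(t,X_t)$ has all moments, by Lemma 1. We apply Lemma 4 with $F=X_t$, $G=\chi(X_t)$ and $a=2$.

Given $q$, choose $N$ with $N\alpha\ge q$. Let $h$ be a smooth scalar function with $h(0)=0$, $h(1)=1$, and $\dot h$ supported in $(0,1)$. Put $\mathcal E={\rm span}\{he_j:1\le j\le m\}$, $s=t-\varepsilon$ and $I=[s,t]$. With $W=\widetilde W+Z$ as in (7), let

$$g^z_r=\varepsilon^H(\widetilde W+z)_{(r-s)/\varepsilon},\qquad z\in\mathcal E.$$

Thus $g^Z=B-B_s$.

**Polynomial approximation.** For a path $v$ on $I$, define

$$\Gamma_z(v)_\tau=Y_s(\tau)-X_s+\sum_{j=0}^m\sum_{|\nu|<N}\frac1{\nu!}\int_s^\tau\partial_x^\nu V_j(\tau,r,X_s)\,v_r^\nu\,dg^{z,j}_r.$$

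Set $v^0(z)=0$ and $v^{k+1}(z)=\Gamma_z(v^k(z))$. Then $v^N(z)$ is a polynomial in $z$, of degree bounded in terms of $N$. Its coefficients are functions of $\widetilde W$.

Let $v=X-X_s$ on $I$. By Lemma 1, $\|v\|_I=O(\varepsilon^\alpha)$. The Taylor remainder of $V_j(\tau,r,X_s+v_r)$ is

$$\sum_{|\nu|=N}\frac N{\nu!}\,v_r^\nu\int_0^1(1-\vartheta)^{N-1}\partial_x^\nu V_j(\tau,r,X_s+\vartheta v_r)\,d\vartheta.$$

So (Y), (4) and submultiplicativity give

$$\|v-\Gamma_Z(v)\|_I=O(\varepsilon^{N\alpha}),$$

$$\|\Gamma_Z(v')-\Gamma_Z(v'')\|_I\le O(\varepsilon^\alpha)\,(1+\|v'\|_I+\|v''\|_I)^N\,\|v'-v''\|_I.\tag{19}$$

By induction, $\|v-v^k(Z)\|_I=O(\varepsilon^{\alpha\min(k+1,N)})$. In particular, $\|v^k(Z)\|_I=O(\varepsilon^\alpha)$. Hence (8) holds for

$$P(z)=X_s+v^N_t(z),\qquad Q(z)=\sum_{|\nu|<N}\frac{\partial^\nu\chi(X_s)}{\nu!}\big(v^N_t(z)\big)^\nu.$$

**Nondegeneracy.** Let $\dot v^k$ be the derivative of $v^k$ at $Z$ in the direction $he_j$. Put $h^\varepsilon_r=\varepsilon^Hh((r-s)/\varepsilon)$, so that $[h^\varepsilon]_\alpha\le C\varepsilon^{H-\alpha}$. Then

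$$\dot v^{k+1}=D\Gamma_Z(v^k)\dot v^k+\sum_{|\nu|<N}\frac1{\nu!}\int_s^\cdot\partial_x^\nu\sigma_j(\cdot,r,X_s)(v^k_r)^\nu\,dh^\varepsilon_r.$$

By (4) and (19), induction gives $\|\dot v^k\|_I=O(\varepsilon^H)$. Every term on the right, except the integral with $\nu=0$, is then $O(\varepsilon^{H+\alpha})$. Consequently

$$\partial_{he_j}P(Z)=\int_s^t\sigma_j(t,r,X_s)\,dh^\varepsilon_r+O(\varepsilon^{H+\alpha})=\varepsilon^H\big(\sigma_j(t,t,X_t)+O(\varepsilon^\beta)\big).$$

So there is $M_\varepsilon=O(1)$ such that, for all unit vectors $\theta$,

$$|\nabla(\theta\cdot P)(Z)|\ge c\,\varepsilon^H\big(\lambda_1(t,X_t)-M_\varepsilon\varepsilon^\beta\big).$$

For small $\varepsilon$ this is at least $\varepsilon^2$, unless $\lambda_1(t,X_t)<\varepsilon^{\beta/2}$ or $M_\varepsilon>\varepsilon^{-\beta/4}$. Markov's inequality gives (9), and Lemma 4 completes the proof. ∎

## 8. Examples

**Example 1 (memory spreads one noise to all directions).** Let $m=1$. For $i=1,\dots,d$, let the $i$-th components of the coefficients be

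$$\sigma^i(t,s,x)=(t-s)^{i-1}a_i(t,s,x),\qquad b^i(t,s,x)=(t-s)^{i-1}c_i(t,s,x),$$

where $a_i,c_i\in C_b^\infty$ and $\inf_x|a_i(t,t,x)|>0$. On the diagonal $s=t$, both coefficients point along the first axis.

By (15) and induction on $k\le i-1$, the $i$-th component of $F_{0^k1}(\tau,u)$ equals

$$(-1)^k\frac{(i-1)!}{(i-1-k)!}(\tau-s)^{i-1-k}a_i(\tau,s,y_0)$$

plus a smooth multiple of $(\tau-s)^{i-k}$. Hence the matrix with columns $\sigma_{0^k1}$, $0\le k<d$, is triangular. Its diagonal entries are $\pm(i-1)!\,a_i(s,s,y_0)$.

At $s=t$, its determinant is bounded away from zero and its entries have polynomial growth. So $1/\lambda_d(t,\cdot)$ has polynomial growth. By Theorem A, $X_t$ has a Schwartz density on $\mathbb R^d$ for every $H\in(0,1)$.

**Example 2 (memory can cancel a bracket).** Let $H>1/2$, $d=2$, $m=1$, $x_0=0$, $\sigma=(1,s-t)$ and $b=(0,x^1)$. The diagonal coefficients $(1,0)$ and $(0,x^1)$ form Kolmogorov's hypoelliptic example. However, $X^1=B$ and

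$$X^2_t=\int_0^tB_s\,ds-\int_0^t(t-s)\,dB_s=0.$$

Accordingly, $\sigma_{01}=[b,\sigma]+\partial_2\sigma=0$. So the usual parabolic Hörmander condition on the diagonal coefficients is not sufficient.

**Example 3 (ellipticity at $x_0$ allows atoms).** Theorem 4.3 of the arXiv version of [BMN] asserts that $X_t$ has a density if $\sigma(t,s,x_0)$ has rank $d$ for all $s,t$. Here is a counterexample with $C_b^\infty$ coefficients.

Take $H>1/2$, $d=m=1$, $x_0=0$ and $T=3$. Choose

* $\sigma=\sigma(x)\in C_c^\infty(-1,1)$ with $\sigma(0)=1$;
* $c\in C_c^\infty(0,1)$ with $\int c=3$, and $\varphi\in C_c^\infty(1,2)$ with $\int\varphi=1$;
* $f\in C_c^\infty(\mathbb R)$ with $f(x)=x-3$ on $[2,4]$;
* a smooth $k:\mathbb R\to[0,1]$ with $k=0$ on $(-\infty,2]$ and $k=1$ on $[3,\infty)$.

Put $b(t,s,x)=c(s)-k(t)\varphi(s)f(x)$.

On $[0,1]$, the equation is $dX=c\,dt+\sigma(X)\,dB$. The zero driver gives $X_1=3$. The solution is continuous in the driver, and $\mathbb P([B]_\alpha<\delta)>0$ for all $\delta>0$. Hence $\mathbb P(2<X_1<4)>0$.

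On this event, consider the path
$$X_t=X_1-k(t)(X_1-3),\qquad1\le t\le3.$$
It stays in $(2,4)$, where $\sigma=0$, and it satisfies (1). By uniqueness it is the solution. Therefore $\mathbb P(X_3=3)>0$.

## References

[BC] V. Bally, L. Caramellino, Convergence and regularity of probability laws by using an interpolation method, *Ann. Probab.* 45 (2017).

[BH] F. Baudoin, M. Hairer, A version of Hörmander's theorem for the fractional Brownian motion, *Probab. Theory Related Fields* 139 (2007).

[BMN] M. Besalú, D. Márquez-Carreras, E. Nualart, Existence and smoothness of the density of the solution to fractional stochastic integral Volterra equations, arXiv:1910.07288.

[BR] M. Besalú, C. Rovira, Stochastic Volterra equations driven by fractional Brownian motion with Hurst parameter H > 1/2, arXiv:1003.1584.

[CE] R. Chhaibi, I. Ekren, The Hörmander condition for delayed stochastic differential equations, arXiv:1610.05229.

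[CF] T. Cass, P. Friz, Densities for rough differential equations under Hörmander's condition, *Ann. of Math.* 171 (2010).

[CHLT] T. Cass, M. Hairer, C. Litterer, S. Tindel, Smoothness of the density for solutions to Gaussian rough differential equations, *Ann. Probab.* 43 (2015).

[CHPP] C. Cuchiero, P. Hager, J. Pachschwöll, L. Pelizzari, Stochastic Taylor expansions for Volterra equations and their geometry, arXiv:2611.33047.

[CQ] L. Coutin, Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, *Probab. Theory Related Fields* 122 (2002).

[DT] A. Deya, S. Tindel, Rough Volterra equations 1: the algebraic integration setting, arXiv:0809.2000.

[FP] N. Fournier, J. Printems, Absolute continuity for some one-dimensional processes, *Bernoulli* 16 (2010).

[FV] P. Friz, N. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.

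[FZ] Q. Feng, J. Zhang, Cubature method for stochastic Volterra integral equations, *SIAM J. Financial Math.* 14 (2023).

[GH] A. Gerasimovičs, M. Hairer, Hörmander's theorem for semilinear SPDEs, arXiv:1811.06339.

[GOT] X. Geng, C. Ouyang, S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, arXiv:2008.01229.

[KS] S. Kusuoka, D. Stroock, Applications of the Malliavin calculus III, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 34 (1987).

[LCL] T. Lyons, M. Caruana, T. Lévy, *Differential Equations Driven by Rough Paths*, Lecture Notes in Math. 1908, Springer, 2007.

[NO] J. A. de Nascimento, A. Ohashi, Existence of densities for stochastic evolution equations driven by fractional Brownian motion, arXiv:1902.08106.

[ORS] A. Ohashi, F. Russo, E. Shamarova, Smoothness of densities for path-dependent SDEs under Hörmander's condition, arXiv:2011.04089.

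[SJ] H. Sussmann, V. Jurdjevic, Controllability of nonlinear systems, *J. Differential Equations* 12 (1972).

[So] E. Sontag, Universal nonsingular controls, *Systems Control Lett.* 19 (1992).
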